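\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Complete families of smooth subvarieties of small codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

The ground field $K$ is algebraically closed, of any characteristic. We write
$\PP(E)$ for the space of lines in a vector space $E$.

Since Boole's discriminant is a hypersurface in a projective space, a smooth
hypersurface of degree $\geq2$ cannot move along a complete curve without
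becoming singular. We show here that this fails in codimension two: smooth
nondegenerate surfaces in $\PP^4$ can move, with varying moduli, over all of
$\PP^1$. So can smooth $n$-folds in $\PP^{2n}$, for every $n\geq2$.

\subsection{Statement of the main theorem}

A \emph{complete family} is a closed subscheme $\mathcal X\subset B\times\PP^N$
that is smooth over a projective curve $B$. Let $n$ be the dimension of its
fibres. Their secant lines sweep out a variety of dimension at most $2n+2$, so
any complete family can be projected into $\PP^{2n+2}$. Below this bound,
projection is expected to create double points: on finitely many fibres if
$N=2n+1$, and on all of them if $N=2n$.

This range has been studied in two cases. The first is that of curves in $\PP^3$
(\cite{HM} p.~57). Chang and Ran constructed complete families of nondegenerate
curves in $\PP^4$, and proved that in $\PP^3$ there are none with more than one
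parameter \cite{CR1,CR2}. The second is that of complete intersections. Benoist
computed the degrees of homogeneity of their discriminant \cite{B1}. He observed
that it is not ample in codimension two when the degrees differ, and asked
whether non-isotrivial complete families then exist \cite{B3}. The complete
families obtained in \cite{B3} are those of degenerate or punctual complete
intersections.

Our main result is the following.

\begin{thm}\label{main}
Let $n\geq2$ and $N\geq2n$. There is a closed subvariety
$\mathcal X\subset\PP^1\times\PP^N$, smooth over $\PP^1$, such that:
\begin{enumerate}[(i)]
\item every fibre is connected, nondegenerate, linearly normal and of
dimension $n$;
\item every fibre is projectively equivalent to only finitely many others;
\item $\mathcal X\to\PP^1$ is not isotrivial as a family of abstract varieties.
\end{enumerate}
The fibres can be chosen rational if $N\leq2n+1$, of Kodaira dimension $0$ if
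$N=2n$, and of general type if $N\geq2n+1$ or $n\geq4$.
\end{thm}

We prove (iii) in the following form: over any algebraically closed extension
of $K$, each isomorphism class occurs among the fibres at most countably often.

Together with the case of hypersurfaces, this settles the analogue for surfaces
of the question in \cite{HM}.

\begin{cor}
Non-isotrivial complete families of smooth nondegenerate surfaces in $\PP^N$
exist if and only if $N\geq4$.
\end{cor}

The families with rational fibres pass through the general point of their
parameter space:

\begin{thm}\label{general}
Let $n\geq2$, and let $X\subset\PP^{2n}$ be defined by the $2\times2$ minors of
\begin{equation}\label{castel}
\begin{pmatrix}A_{11}&\cdots&A_{1n}&q_1\\A_{21}&\cdots&A_{2n}&q_2\end{pmatrix},
\end{equation}
where the $A_{ij}$ are general linear forms and the $q_i$ are general quadratic
forms. Then $X$ is a fibre of a family as in Theorem \ref{main}.
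\end{thm}

\begin{rem}
These results fall short of the two questions recalled above, which we do not
answer. Our fibres are not complete intersections in $\PP^N$, and the
construction requires $n\geq2$. For $n=1$ and $K=\mathbb C$ the statement would
be false, since a smooth family of curves over $\PP^1$ is isotrivial. Note also
that the fibres of each of our families are birational to one another.
\end{rem}

\subsection{Some examples}

\begin{ex}
Two general quadrics containing a smooth quintic scroll of type $(2,3)$ in
$\PP^6$ meet in a smooth fourfold $Y$. The projection from a line of the ruling
is a birational map $Y\dashrightarrow\PP^4$, whose inverse is undefined along a
surface of degree $5$ and sectional genus $2$ (a Castelnuovo surface). As the
line runs through the ruling, these surfaces stay smooth and their moduli vary.
By Theorem \ref{general}, the Hilbert scheme of smooth Castelnuovo surfaces
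contains a complete rational curve through its general point.
\end{ex}

\begin{ex}
Three general quadrics containing a rational normal curve in $\PP^5$ cut out a
K3 surface $Y$. Its projections from the points of the curve form a complete
family of smooth surfaces of degree $7$ in $\PP^4$. With four quadrics in
$\PP^6$, one obtains surfaces of general type and degree $15$ in $\PP^5$.
\end{ex}

\begin{ex}
Multiplying (\ref{castel}) on the left by $(s_1,s_2)$ presents $X$ as a complete
intersection in $\PP^1\times\PP^{2n}$ of $n$ divisors of bidegree $(1,1)$ and
one of bidegree $(1,2)$. Our families can be presented in this way. Thus
non-isotrivial complete families of smooth complete intersections of ample
divisors do exist in a product of two projective spaces.
\end{ex}

\begin{ex}
The rows of (\ref{castel}) define two quadrics $\sum_j\lambda_jA_{ij}+q_i$ in
$\PP^{3n}$. By \cite{B1}, their discriminant has total degree $6n(3n+1)$ and
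degree of homogeneity $12n$ in the variables. Rescaling the $\lambda_j$, one
finds that it has degree $12n^2$ in the $A_{ij}$ and $6n(n+1)$ in the $q_i$.
Both degrees are positive, and yet our families avoid the discriminant. This is
possible because the last column of (\ref{castel}) is defined only modulo the
others, like the equation of higher degree in \cite{B3}.
\end{ex}

\subsection{Strategy of the proof}

In Section \ref{s2}, we attach a determinantal variety $X\subset\PP(W/\Lambda)$
to a complete intersection of quadrics $Y\subset\PP(W)$ containing a linear
space $\PP(\Lambda)$. This construction is classical: see \cite{Reid} for
pencils of quadrics, and \cite{Bauer,Okonek} for the surfaces above. What
matters for us is that $X$ inherits its smoothness from $Y$, subject to a rank
condition whose failure has expected codimension at least two. By fixing $Y$ and
moving $\Lambda$, we therefore avoid the discriminant.

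The ambient space $\PP(W/\Lambda)$ then moves too, and must be trivialized. In
Section \ref{s3}, we let $\Lambda$ run through the rulings of a rational normal
scroll. The quotients $W/\Lambda$ then form the bundle
$\OO_{\PP^1}(1)^{\oplus(N+1)}$, whose projectivization is trivial. Theorem
\ref{main} follows by counting dimensions, and Theorem \ref{general} by a
tangent space computation.

Characteristic $0$ is used once, through Bertini's theorem. Section \ref{s4}
replaces this step by an argument valid in all characteristics.

\section{Projecting an intersection of quadrics}\label{s2}

\subsection{Notation}\label{notation}

Fix $n\geq2$ and $N\geq2n$, and set $m=N-n\geq n$. We consider two kinds of
pairs of integers $(c,k)$:
\begin{enumerate}[(I)]
\item $1\leq k\leq n/2$ and $c=m+k$;
\item $k=m$ and $c=2$, assuming $N\leq2n+1$.
\end{enumerate}
In both cases,
\begin{equation}\label{ineq}
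|c-(k+1)|+1=m,\qquad c\geq2,\qquad c+k\leq N,\qquad 2k\leq N+1.
\end{equation}

Let $E$ and $W$ be vector spaces of dimensions $N+1$ and $N+1+k$. Let
$\pi:W\to E$ be a surjection with kernel $\Lambda$. Let $Q=(Q_1,\dots,Q_c)$ be
quadratic forms on $W$ vanishing on $\Lambda$, and let $Y\subset\PP(W)$ be their
zero scheme. A splitting $W=\Lambda\oplus E$ gives coordinates $(\lambda,x)$ in
which
\begin{equation}\label{split}
Q_i=\sum_{j=1}^k\lambda_jA_{ij}(x)+q_i(x),
\end{equation}
with $A_{ij}$ linear and $q_i$ quadratic. Let $\Phi=(A_{ij}\mid q_i)$ be the
resulting $c\times(k+1)$ matrix, and let $X\subset\PP(E)$ be the scheme defined
by its maximal minors. Changing the splitting adds multiples of the first $k$
columns to the last one, and does not change $X$.

We call $(\pi,Q)$ \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $Y$ is smooth of codimension $c$;
\item[(A2)] $\Phi$ has rank at least $\min(c,k+1)-1$ at every point of $\PP(E)$.
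\end{enumerate}

\subsection{Smoothness}

The blow-up of $\PP(W)$ along $\PP(\Lambda)$ is a $\PP^k$-bundle over $\PP(E)$.
Over a standard affine chart of $\PP(E)$, it has fibre coordinates
$[\lambda:\mu]$ and maps to $\PP(W)$ by $(\lambda,\mu x)$. The exceptional
divisor is $\{\mu=0\}$, and
\[
Q_i(\lambda,\mu x)=\mu\,\ell_i,\qquad
\ell_i=\sum_j\lambda_jA_{ij}(x)+\mu\,q_i(x).
\]
Thus $\Phi$ is the matrix of the forms $\ell_i$. Let $\tilde Y$ be their zero
scheme.

\begin{lem}\label{blowup}
Under (A1), the $\ell_i$ have independent differentials at every point of
$\tilde Y$, and $\tilde Y$ is the blow-up of $Y$ along $\PP(\Lambda)$.
\end{lem}

\begin{proof}
Where $\mu\neq0$, the first assertion is (A1). Let $(x,[\lambda:0])$ be a point
of $\tilde Y$. The linear forms $\sum_j\lambda_jA_{ij}$ on $E$ are the
differentials of the $Q_i$ at the point $(\lambda,0)$ of $Y$, so they are
independent. As they vanish at $x$, the $\ell_i$ have independent differentials
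even after restriction to $\{\mu=0\}$. Hence $\tilde Y$ is smooth and transverse
to the exceptional divisor. It is therefore the strict transform of $Y$.
\end{proof}

\begin{prop}\label{smooth}
Let $(\pi,Q)$ be admissible. Then $X$ is smooth, connected, nondegenerate and
linearly normal, of dimension $n$, and $H^1(X,\OO_X)=0$. Moreover:
\begin{enumerate}[(i)]
\item In case (I), $X\simeq\tilde Y$ and $\omega_Y=\OO_Y(N-2n+k-1)$.
\item In case (II), $X$ is rational. It is isomorphic, by the second projection,
to the complete intersection $\hat X\subset\PP^1\times\PP(E)$ defined by
\[
\alpha_0=s_1q_1+s_2q_2,\qquad \alpha_j=s_1A_{1j}+s_2A_{2j}\quad(1\leq j\leq m).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $x\in X$. By (A2) and (\ref{ineq}), row and column operations near $x$ bring
$\Phi$ to the form
\begin{equation}\label{local}
\begin{pmatrix}\mathrm{Id}&0\\0&f\end{pmatrix},
\end{equation}
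where $f=(f_1,\dots,f_m)$ is a column in case (I) and a row in case (II).
Locally, $X$ is defined by the $f_i$.

In case (I), the equations of $\tilde Y$ in the new fibre coordinates are
$y_1=\dots=y_k=0$ and $y_{k+1}f_i=0$. Hence $\tilde Y\to X$ is an isomorphism,
and $X$ is smooth of dimension $N+k-c=n$. The formula for $\omega_Y$ is
adjunction.

In case (II), these equations are $y_0=0$ and $\sum y_if_i=0$. A nontrivial
relation $\sum y_i\,df_i(x)=0$ would give a point of $\tilde Y$ at which the
second equation has zero differential, contradicting Lemma \ref{blowup}. Hence
$X$ is smooth of dimension $n$. The form (\ref{local}) also shows that
$\hat X\to X$ is an isomorphism.

The maximal minors of $\Phi$ are forms of degree at least $2$. The ideal they
generate has height at most $m$ \cite{EN}, so $X\neq\varnothing$ and the height
is exactly $m$. The quotient ring is then Cohen--Macaulay \cite{EN}, of
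dimension $n+1\geq3$. It follows that $X$ is connected, nondegenerate and
linearly normal, and that $H^1(X,\OO_X)=0$.

Finally, in case (II), the generic fibre of $\hat X\to\PP^1$ is a regular
integral quadric of dimension $n-1\geq1$. By Tsen's theorem it has a rational
point, which is a smooth point. Projection from this point shows that $X$ is
rational.
\end{proof}

\subsection{Recovering the centre}

\begin{prop}\label{recover}
Let $(\pi,Q)$ and $(\pi',Q)$ be admissible, with kernels $\Lambda,\Lambda'$ and
associated varieties $X,X'$. If $X$ and $X'$ are projectively equivalent, then
some projective automorphism of $Y$ sends $\PP(\Lambda)$ to $\PP(\Lambda')$.
\end{prop}

\begin{proof}
Let $g\in GL(E)$ send $X$ to $X'$.

\emph{Case (I).} Let $\beta:X\to Y$ be the blow-up and $D$ its exceptional
divisor. The centre has codimension $n-k+1\geq2$, so
$\omega_X=\beta^*\omega_Y((n-k)D)$. As $\omega_Y$ is globally generated, $D$ is
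the support of the fixed part of the canonical system. Hence $g$ sends $D$ to
the exceptional divisor $D'$ of $\beta':X'\to Y$.

Now $\beta^*\OO_Y(1)=\OO_X(1)(D)$, and the complete linear system of this bundle
defines the map $X\to Y\subset\PP(W)$. The same holds on $X'$. So $g$ induces a
projective automorphism of $Y$, which sends $\beta(D)=\PP(\Lambda)$ to
$\beta'(D')=\PP(\Lambda')$.

\emph{Case (II).} The $j$-th term of the Koszul resolution of $\OO_{\hat X}$ is
a sum of copies of $\OO(-j,-j)$ and $\OO(-j,-j-1)$, and $j+1\leq m+2\leq N$.
Recall that $\OO(a,b)$ has no cohomology if $a=-1$ or if $-N\leq b\leq-1$.

After twisting by $\OO(a,0)$, the terms with $j\geq1$ have no cohomology. Hence
$H^0(\hat X,\OO(a,0))=H^0(\PP^1,\OO(a))$. By adjunction,
$\omega_X(n-1)=\OO_{\hat X}(m-1,0)$, with $m-1\geq1$. The complete linear system
of $\omega_X(n-1)$ thus defines the projection to $\PP^1$, followed by a
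Veronese embedding. So there is $h\in GL_2$ such that $(h,g)$ sends $\hat X$ to
$\hat X'$.

After twisting by $\OO(1,1)$ or $\OO(1,2)$, the terms with $j\geq2$ have no
cohomology. Hence the forms of these two bidegrees that vanish on $\hat X$ lie
in the ideal $(\alpha_0,\dots,\alpha_m)$. Write $\alpha'_j$ for the equations of
$\hat X'$, pulled back by $(h,g)$. Then
\[
\alpha'_j=\sum_{l=1}^mM_{jl}\,\alpha_l\quad(j\geq1),\qquad
\alpha'_0=\kappa\,\alpha_0+\sum_{l=1}^mL_l(x)\,\alpha_l,
\]
with constants $M_{jl},\kappa$ and linear forms $L_l$. Since the $\alpha'_j$
define a scheme of codimension $m+1$, the matrix $M$ is invertible and
$\kappa\neq0$. Therefore
\[
\sum_j\lambda_j\alpha'_j+\alpha'_0
=\kappa\Big(\sum_l\tilde\lambda_l\alpha_l+\alpha_0\Big),\qquad
\tilde\lambda_l=\kappa^{-1}\Big(\sum_j\lambda_jM_{jl}+L_l(x)\Big).
\]
By (\ref{split}), $\sum_l\lambda_l\alpha_l+\alpha_0=s_1Q_1+s_2Q_2$, and likewise
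in the coordinates attached to $\pi'$. The last identity thus provides a linear
automorphism of $W$ that preserves the pencil $\langle Q_1,Q_2\rangle$ and sends
$\Lambda$ to $\Lambda'$.
\end{proof}

\section{Moving the centre of projection}\label{s3}

We keep the notation of \ref{notation}. Lemma \ref{bertini} is proved here in
characteristic $0$, and in general in Section \ref{s4}. No other argument
depends on the characteristic.

\subsection{Construction of the family}\label{construction}

Let $u,v:W\to E$ be linear maps. For $t=[t_0:t_1]\in\PP^1$, set
$\pi_t=t_1u-t_0v$ and $\Lambda_t=\ker\pi_t$. An alternating form $\omega$ on $E$
defines a quadratic form
\[
Q_\omega(w)=\omega(uw,vw)
\]
on $W$. It vanishes on every $\Lambda_t$, since $uw$ and $vw$ are dependent
there.

Let $\omega_1,\dots,\omega_c$ be alternating forms, and put $Q_i=Q_{\omega_i}$.
We call $(u,v,\omega_1,\dots,\omega_c)$ \emph{good} if, for every $t\in\PP^1$,
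the map $\pi_t$ is surjective and $(\pi_t,Q)$ is admissible. We then write
$X_t\subset\PP(E)$ for the associated variety. Neither $Y$ nor $\PP(E)$ depends
on $t$.

\begin{prop}\label{family}
Goodness is an open condition. For a good tuple, the $X_t$ are the fibres of a
subvariety $\mathcal X\subset\PP^1\times\PP(E)$, smooth over $\PP^1$, that
satisfies (i), (ii) and (iii) of Theorem \ref{main}.
\end{prop}

\begin{proof}
The surjectivity of all the $\pi_t$ is an open condition. Assume that it holds.
On $\PP^1\times\PP(E)$, the $\pi_t$ define a surjection
$W\otimes\OO\to E\otimes\OO(1,0)$. Let $\Pi$ be the inverse image of the
tautological subbundle $\OO(1,-1)$. It has rank $k+1$, and comes with a
surjection $\mu:\Pi\to\OO(1,-1)$ whose kernel has fibres $\Lambda_t$. Hence
$Q_i|_\Pi=\mu\,\ell_i$ for a unique $\ell_i:\Pi\to\OO(-1,1)$. The morphism
\[
(\ell_1,\dots,\ell_c):\Pi\longrightarrow\OO(-1,1)^{\oplus c}
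\]
restricts on $\{t\}\times\PP(E)$ to the matrix $\Phi$ of $(\pi_t,Q)$. This
construction is algebraic in the tuple. As $\PP(W)$ and $\PP^1\times\PP(E)$ are
proper, goodness is open.

Suppose that the tuple is good, and let $\mathcal X$ be defined by the maximal
minors of this morphism. By (A2), it has the local form (\ref{local}) on
$\PP^1\times\PP(E)$. So $\mathcal X$ is locally defined by $m$ equations, whose
differentials along $\PP(E)$ are independent by Proposition \ref{smooth}. Hence
$\mathcal X$ is smooth over $\PP^1$, and the same proposition gives (i).

The bundle with fibres $W/\Lambda_t$ is $E\otimes\OO_{\PP^1}(1)$, which has
positive degree. So $t\mapsto\Lambda_t$ is a nonconstant map to the
Grassmannian, and has finite fibres. On the other hand, a smooth
positive-dimensional complete intersection of $c\geq2$ quadrics has only
finitely many projective automorphisms, in every characteristic \cite{B2}.
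Proposition \ref{recover} now gives (ii).

Since $H^1(X_t,\OO)=0$, the group $\Pic(X_t)$ is countable. A nondegenerate
linearly normal embedding is determined, up to projective equivalence, by its
hyperplane class. The fibres isomorphic to $X_t$ thus fall into countably many
projective equivalence classes, and each class contains finitely many fibres by
(ii). As goodness is preserved by field extension, this proves (iii).
\end{proof}

\subsection{Choice of the quadrics}\label{choice}

By (\ref{ineq}), there are integers $a_1,\dots,a_k\geq2$ with sum $N+1$. Give
$W$ coordinates $w_{j,i}$ with $1\leq j\leq k$ and $0\leq i\leq a_j$, and give
$E$ coordinates $x_{j,i}$ with $0\leq i<a_j$. Define
\[
(uw)_{j,i}=w_{j,i},\qquad (vw)_{j,i}=w_{j,i+1}.
\]
Then $\Lambda_t$ consists of the vectors $w_{j,i}=\lambda_jt_0^{a_j-i}t_1^i$. It
has dimension $k$, so $\pi_t$ is surjective.

The union $\Sigma$ of the $\PP(\Lambda_t)$ is the rational normal scroll of type
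$(a_1,\dots,a_k)$. It is smooth of dimension $k$, and its ideal is generated by
the coordinates of $uw\wedge vw$, that is, by the $Q_\omega$ (see \cite{EH}).
For $w\in\Sigma$, the vectors $uw$ and $vw$ span a line $\sigma(w)\in\PP(E)$,
with coordinates $x_{j,i}=\lambda_jt_0^{a_j-1-i}t_1^i$. Since $a_j\geq2$, the
map $\sigma$ is an isomorphism onto the scroll $\Sigma'\subset\PP(E)$ of type
$(a_1-1,\dots,a_k-1)$.

\begin{lem}\label{bertini}
For general $\omega_1,\dots,\omega_c$, condition (A1) holds.
\end{lem}

\begin{proof}[Proof in characteristic $0$]
At a point of $\Sigma$, the differentials of the $Q_\omega$ fill the conormal
space, which has dimension $N$. The dependence of $c$ of them is a condition of
codimension $N-c+1$, and this exceeds $k=\dim\Sigma$ by (\ref{ineq}). So $Y$ is
smooth of codimension $c$ along $\Sigma$. Outside $\Sigma$ the linear system has
no base point, and Bertini's theorem applies.
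\end{proof}

\begin{lem}\label{rank}
For general $\omega_1,\dots,\omega_c$, condition (A2) holds for all
$t\in\PP^1$.
\end{lem}

\begin{proof}
Fix $(t,x)\in\PP^1\times\PP(E)$, and choose $t'$ with $t_0t'_1-t_1t'_0=1$. Then
$uw\wedge vw=\pi_tw\wedge\pi_{t'}w$. On the fibre $\Pi_{t,x}=\pi_t^{-1}(Kx)$ we
have $\pi_tw=\mu(w)x$, so that
\[
\ell_i(w)=\omega_i(x,\pi_{t'}w).
\]
As $\omega_i$ varies, $\omega_i(x,\cdot)$ runs through all the linear forms on
$E/Kx$. Hence $\ell_i$ runs through all the linear forms on $\Pi_{t,x}$ that
vanish on $\{w\mid uw,vw\in Kx\}$. This subspace is the cone over
$\sigma^{-1}(x)$. It is zero if $x\notin\Sigma'$, and a line if $x\in\Sigma'$.

If $x\notin\Sigma'$, the value of $\Phi$ at $(t,x)$ is thus an arbitrary
$c\times(k+1)$ matrix, depending linearly on the $\omega_i$. Condition (A2)
fails in codimension $2(m+1)$. This exceeds $N+1=\dim(\PP^1\times\PP(E))$,
because $N\leq2m$.

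If $x\in\Sigma'$, we obtain an arbitrary $c\times k$ matrix. In case (I), (A2)
fails when its rank is less than $k$, which has codimension $c-k+1=m+1$. In case
(II), it fails when the matrix is zero, which has codimension $2k$. Both numbers
exceed $k+1=\dim(\PP^1\times\Sigma')$.

So the $(\omega_i)$ for which (A2) fails at some $(t,x)$ lie in a proper closed
subset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{bertini} and \ref{rank}, good tuples exist for every $(c,k)$ as
in \ref{notation}, and Proposition \ref{family} provides the family. By
Proposition \ref{smooth}, its fibres are rational in case (II). In case (I) they
have Kodaira dimension $0$ if $N=2n$ and $k=1$, and are of general type
otherwise. It remains to note that $k=1$ is always allowed, and that $k=2$ is
allowed when $n\geq4$.
\end{proof}

\subsection{Families through a general point}

We now take $N=2n$, $c=2$ and $k=n$, with $u,v,\Sigma,\Sigma'$ as in
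\ref{choice}.

\begin{proof}[Proof of Theorem \ref{general}]
Let $\mathcal Q$ be the space of quadratic forms on $W$ that vanish on $\ker u$.
By (\ref{split}), the matrices (\ref{castel}) are parametrized by
$\mathcal Q^2$. Consider the morphism
\begin{align*}
\psi:\Hom(W,E)\times(\textstyle\bigwedge^2E^*)^2&\longrightarrow\mathcal Q^2\\
(v',\omega_1,\omega_2)&\longmapsto
\big(\omega_1(uw,v'w),\ \omega_2(uw,v'w)\big).
\end{align*}
The triples for which $(u,v',\omega_1,\omega_2)$ is good form a nonempty open
set. For such a triple, the variety defined by $\psi(v',\omega_1,\omega_2)$ is
the fibre over $[0:1]$ of the associated family. It thus suffices to show that
$\psi$ is dominant. We prove that its differential is surjective at
$(v,\omega_1,\omega_2)$, for $\omega_1,\omega_2$ as in Lemma \ref{pencil} below.
This differential is
\[
(\dot v,\dot\omega_1,\dot\omega_2)\longmapsto
\big(\omega_i(uw,\dot vw)+Q_{\dot\omega_i}(w)\big)_{i=1,2}.
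\]

Since $W^*=u^*E^*+v^*E^*$, the space $\mathcal Q^2$ is spanned by the pairs
$(b_i(uw,yw))_{i=1,2}$, where $y\in\{u,v\}$ and $b_1,b_2$ are bilinear forms on
$E$. Given such a pair, Lemma \ref{pencil} provides an endomorphism $R$ of $E$
such that both forms $b_i(x,x)-\omega_i(x,Rx)$ vanish on $\Sigma'$. For
$w\in\Sigma$, the vectors $uw$ and $yw$ lie on the line $\sigma(w)\in\Sigma'$.
Hence $b_i(uw,yw)-\omega_i(uw,Ryw)$ vanishes on $\Sigma$, and equals
$Q_{\dot\omega_i}$ for some $\dot\omega_i$. The given pair is the image of
$(Ry,\dot\omega_1,\dot\omega_2)$.
\end{proof}

\begin{lem}\label{pencil}
There are alternating forms $\omega_1,\omega_2$ on $E$ with the following
property. For all quadratic forms $p_1,p_2$ on $E$, there is an endomorphism $R$
of $E$ such that $p_i(x)=\omega_i(x,Rx)$ on $\Sigma'$ for $i=1,2$.
\end{lem}

\begin{proof}
Let $S_d$ be the space of forms of degree $d$ in $s_1,s_2$. Identify a pair
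$(p_1,p_2)$ with $s_1p_1+s_2p_2$, an element of the space $\mathcal B$ of forms
of bidegree $(1,2)$ on $\PP^1\times\PP(E)$. Let $\mathcal I\subset\mathcal B$
consist of the pairs that vanish on $\Sigma'$, and let
$\mathcal J\subset\mathcal B$ consist of the pairs $(\omega_i(x,Rx))_i$. We must
arrange that $\mathcal I+\mathcal J=\mathcal B$.

We first choose a curve. The scroll $\Sigma'\subset\PP^{2n}$ is arithmetically
Cohen--Macaulay, of dimension $n$ and degree $n+1$ \cite{EH}. A general linear
space $\PP(A)$ of dimension $n$ therefore meets it in $n+1$ independent points,
and every quadric of $\PP(A)$ through these points extends to a quadric
containing $\Sigma'$. Choose coordinates $z_0,\dots,z_n$ on $A$ for which they
are the coordinate points. The $z_iz_j$ with $i\neq j$ then extend to quadrics
containing $\Sigma'$.

Let $f_0,\dots,f_n$ be a basis of $S_n$ made of pairwise coprime forms, and
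define $\gamma:\PP^1\to\PP(A)$ by $z_i=f_i$. Substituting $x=\gamma(s)$ gives a
linear map $\rho:\mathcal B\to S_{2n+1}$. We claim that
\begin{equation}\label{onto}
\rho(\mathcal I)=S_{2n+1}.
\end{equation}
Let $U\subset S_n$ be a hyperplane without base point, and let $\varphi$ be a
linear form on $S_{n+1}$ that kills $S_1U$. The forms $\varphi(s_1\,\cdot)$ and
$\varphi(s_2\,\cdot)$ on $S_n$ both kill $U$, so they are dependent. Thus
$\varphi$ kills $lS_n$ for some nonzero $l\in S_1$, and is a multiple of
evaluation at the zero of $l$. As $U$ has no base point, $\varphi=0$. Hence
$S_1U=S_{n+1}$. Since $n\geq2$, this applies to $U=\langle f_j\rangle_{j\neq i}$
and shows that $f_iS_{n+1}\subset\rho(\mathcal I)$. Finally,
$f_0S_{n+1}+f_1S_{n+1}=S_{2n+1}$ because $f_0$ and $f_1$ are coprime. This
proves (\ref{onto}).

We now choose the forms. Take coordinates
$\xi_0,\dots,\xi_n,\eta_0,\dots,\eta_{n-1}$ on $E$ in which $\gamma$ is given by
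$\xi_i=s_1^is_2^{n-i}$ and $\eta_j=0$. Set
\[
\omega_1=\sum_{i=0}^{n-1}\xi_i\wedge\eta_i,\qquad
\omega_2=-\sum_{i=0}^{n-1}\xi_{i+1}\wedge\eta_i.
\]
With the convention $\eta_{-1}=\eta_n=0$, the space $\mathcal J$ is spanned by
the products of linear forms in $x$ with
\[
s_1\xi_i-s_2\xi_{i+1}\quad(0\leq i<n),\qquad
s_1\eta_j-s_2\eta_{j-1}\quad(0\leq j\leq n).
\]
In particular $\rho(\mathcal J)=0$. By (\ref{onto}), it suffices to show that
$\dim\mathcal B/\mathcal J\leq2n+2$, for then $\mathcal J=\ker\rho$. We compute
modulo $\mathcal J$.

Every monomial involving an $\eta$ is congruent to some $s_1\eta_j\eta_i$ or
$s_1\eta_j\xi_i$ with $0\leq j\leq n$, and these vanish if $j=0$ or $j=n$. For
$j\geq1$ we have $s_1\eta_j\eta_i\equiv s_1\eta_{j-1}\eta_{i+1}$, so all the
monomials of the first kind vanish. For $1\leq i,j\leq n$ we have
$s_1\eta_j\xi_i\equiv s_1\eta_{j-1}\xi_{i-1}$, so the class of $s_1\eta_j\xi_i$
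depends only on $j-i$. Every value of $j-i$ is attained with $j=0$ or $j=n$, so
the monomials of the second kind vanish too.

Give $s_1\xi_i\xi_j$ the weight $i+j+1$, and $s_2\xi_i\xi_j$ the weight $i+j$.
The relations $s_1\xi_i\xi_j\equiv s_2\xi_{i+1}\xi_j$, for $i<n$, show that
monomials of equal weight are congruent. There are $2n+2$ weights, which
concludes the proof.
\end{proof}

\section{Finite characteristic}\label{s4}

It remains to prove Lemma \ref{bertini} without Bertini's theorem. We return to
the notation of \ref{choice}. The argument along $\Sigma$ holds in every
characteristic, so we work on $\PP(W)\setminus\Sigma$.

On this open set, the linear system of the $Q_\omega$ defines the morphism
\[
\theta:w\longmapsto P_w=\langle uw,vw\rangle
\]
to the Grassmannian of $2$-dimensional subspaces of $E$, in its Pl\"ucker
embedding. Let $Z_e$ be the locus where the kernel of $d\theta$ has
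dimension $e$.

\begin{lem}\label{strata}
For all $e\geq0$, one has $\dim Z_e\leq N+k-e$.
\end{lem}

\begin{proof}
This is clear for $e=0$. Let $e\geq1$ and $w\in Z_e$. The differential of
$\theta$ at $w$ sends $w'$ to the map $P_w\to E/P_w$ given by $uw\mapsto uw'$
and $vw\mapsto vw'$. Its kernel is therefore $W_w/Kw$, where
$W_w=u^{-1}(P_w)\cap v^{-1}(P_w)$. In particular $\PP(W_w)$ has dimension $e$.

On $W_w$, the map $w'\mapsto uw'\wedge vw'$ takes values in the line
$\bigwedge^2P_w$, and it is nonzero at $w$. So the scheme $\Sigma\cap\PP(W_w)$
is a quadric hypersurface that misses $w$. Every line through $w$ in $\PP(W_w)$
is thus spanned by a subscheme of length $2$ of $\Sigma$.

Consider the variety of pairs made of a subscheme of length $2$ of $\Sigma$ and
a point of the line it spans. It has dimension $2k+1$, and we have just seen
that its fibres over $Z_e$ have dimension at least $e-1$. Hence
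$\dim Z_e\leq2k+2-e$. This is at most $N+k-e$, since $k+2\leq N$ by
(\ref{ineq}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{bertini} in all characteristics]
Let $w\in Z_e$. The vanishing of $Q_1,\dots,Q_c$ at $w$ imposes $c$ linear
conditions on $(\omega_1,\dots,\omega_c)$. The differentials at $w$ of the
$Q_\omega$ that vanish there fill a space of dimension $N+k-e$. The dependence
of $c$ of them has codimension at least $N+k-e-c+1$. So the $(\omega_i)$ for
which (A1) fails at $w$ have codimension at least $N+k-e+1$, which exceeds
$\dim Z_e$ by Lemma \ref{strata}. For general $(\omega_i)$, condition (A1)
therefore holds at every point.
\end{proof}

Theorems \ref{main} and \ref{general} are now proved in every characteristic.

\end{document}
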